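# A flat model for the Gursky–Streets metric, and a short proof of convexity for the $v_{n/2}$-Yamabe functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gursky and Streets proved that the equation $v_{n/2}=\text{const}$ is the Euler–Lagrange equation of a functional which is geodesically convex wherever an Andrews-type inequality holds. We observe that their Riemannian metric is induced by a constant bilinear form on a vector space, and that the curvature term of the functional is linear on this space. The theorem then follows by differentiating the eikonal equation twice. The proof needs no connection, no Poincaré lemma and no integration by parts on the manifold. Graham's linearization formula, on which the original proof rests, becomes a corollary. We also give short proofs of the companion theorems on the gradient flow and on the sphere.

## 1. Introduction

### Definitions

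Let $(M,g)$ be a closed Riemannian manifold of dimension $n=2m\ge2$. A *Poincaré metric* for $g$ is a metric on a collar of $M$ in the *normal form*
$$
g_+=r^{-2}(dr^2+h_r),\qquad h_0=g, \tag{1}
$$
with $h_r$ smooth up to $r=0$, such that $r^{2-n}(\operatorname{Ric}(g_+)+ng_+)$ extends smoothly to $r=0$ with trace-free restriction to $TM$. This last condition does not depend on the defining function or the collar coordinates.

Such metrics exist, and $g$ determines $J=dV_{h_r}/dV_g$ through order $r^n$ and $h_r$ through order $r^{n-1}$ ([FG]; [G1, §2]; [G2, §2]). Write $[r^n]$ for the Taylor coefficient of $r^n$. The renormalized volume coefficient $v=v_m(g)$ and Graham's tensor $L$ are
$$
v=(-2)^m[r^n]\,J,\qquad
L=-(-2)^m[r^n]\Big(J\int_0^r\tau\,h_\tau^{-1}\,d\tau\Big). \tag{2}
$$
These are the formulas of [G2], with the sign of $L$ adapted to the convention $g_u=e^{-2u}g$ of [GS]. Corollary 4 below confirms that $L$ is the principal symbol of the linearization of $v$, as in [GS].

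From now on $v$, $L$, $dV$ and the volume $V$ refer to $g_u$, and $\bar\phi=V^{-1}\int_M\phi\,dV$. On the open set $\mathcal C^+=\{u\in C^\infty(M): v>0,\ L>0\}$, the *Gursky–Streets metric* is
$$
\langle\phi,\psi\rangle_u=\int_M\phi\psi\,v\,dV .
$$
Geodesics are the smooth paths that are critical for the energy $\frac12\int\langle\dot u,\dot u\rangle_u\,dt$ with fixed endpoints. Put
$$
D_u(\phi)=\int_M v^{-1}L(d\phi,d\phi)\,dV-n\int_M(\phi-\bar\phi)^2\,dV .
$$
The Andrews-type inequality (A) of [GS] says that $D_u(\phi)\ge0$ for all $\phi$. Let $\mathcal C^+_{(A)}$ be the set of $u\in\mathcal C^+$ for which it holds.

**Theorem 1** ([GS, Theorem 1.1]).

1. *There is a functional $F:C^\infty(M)\to\mathbb R$ with*
$$
dF_u(\phi)=\int_M\phi\,(\bar v-v)\,dV. \tag{3}
$$
*Its critical points are exactly the $u$ for which $v_m(g_u)$ is constant.*
2. *Along every geodesic in $\mathcal C^+$ we have $\frac{d^2}{dt^2}F=\bar v\,D_u(\dot u)$. In particular, $F$ is geodesically convex on $\mathcal C^+_{(A)}$.*

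Equation (3) determines $F$ up to a constant, so this is the functional of [GS].

In [GS] a description of the equality cases is appended to (A). It omits the nonzero constants, which always give equality, and the proofs there use only the inequality. Leaving it out can only enlarge the set in Theorem 1. For the sphere we determine the equality cases in Theorem 6.

### Previous work

The proof in [GS] starts from Graham's linearization formula
$$
\dot v=n\dot u\,v+\operatorname{div}(L\,d\dot u). \tag{4}
$$
This is [G2, Theorem 1.5]; see also [ISTY]. It is obtained by solving for the infinitesimal diffeomorphism between two normal forms and computing the resulting variation of $h_r$.

Gursky and Streets use (4) in three separate integrations by parts. The first identifies the Levi-Civita connection. The second gives a conservation law along geodesics. The third shows, following Brendle and Viaclovsky [BV], that $\phi\mapsto\int\phi\,v\,dV$ is a closed one-form, so that $F$ exists by the Poincaré lemma.

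He [H] and He–Xu–Zhang [HXZ] later treated $C^{1,1}$ geodesics, for $n=4$ and for conformally flat metrics respectively. I know of no proof of part 2 in general other than that of [GS].

Part 1 has an earlier source. The conformal variation of the renormalized volume of a Poincaré–Einstein manifold is a multiple of $v$ [G1, §3]. The term $R(w_u)$ below is, up to a constant factor, the Polyakov-type expression for the change in that volume given by Guillarmou, Moroianu and Schlenker [GMS].

### What is new

The new observation is that the logarithm of the geodesic defining function gives an **isometric embedding** $u\mapsto w_u$ of $\mathcal C^+$ into a vector space with a constant symmetric bilinear form.

The curvature term of $F$ is the pairing of $w_u$ with the constant vector $1$, and this vector is everywhere tangent to the image. A geodesic has acceleration normal to the image. So the curvature term is affine along geodesics.

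This replaces formula (4), the connection, the conservation law and the closedness argument. The one computation shared with [GS] is the elementary differentiation of $\log V$. Beyond the definitions, the only input is local solvability of a noncharacteristic first-order equation, which also underlies (4).

Section 2 is the complete proof of Theorem 1. Sections 3 and 4 treat the other two theorems of [GS] and are not needed for it.

## 2. Proof of Theorem 1

Fix $g_+$, and let $\mathcal W$ be the vector space of germs along $M$ of functions smooth up to $r=0$. For $u\in C^\infty(M)$, let $w=w_u\in\mathcal W$ solve
$$
2\,\partial_rw=r\big((\partial_rw)^2+|d_Mw|^2_{h_r}\big),\qquad w|_{r=0}=u. \tag{5}
$$
This problem is noncharacteristic, so the solution exists, is unique, and depends smoothly on parameters.

Equation (5) is the eikonal equation $|d\log r_u|_{g_+}=1$ for $r_u=re^{-w_u}$. Thus $r_u$ is the geodesic defining function of $g_u$. Following its gradient lines puts the same $g_+$ in the normal form (1), with $r_u,g_u$ in place of $r,g$ [G1, Lemma 2.1 and the paragraph after it]. In that normal form, (2) gives $v$ and $L$ for $g_u$.

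Define a linear functional on $\mathcal W$ by
$$
R(f)=(-2)^m[r^n]\int_M f\,dV_{h_r}.
$$

**Lemma 2.** *$R(f)$ is the same in the normal form of every $g_u$.*

*Proof* (as in [G1, Theorem 3.1], where $f=1$). Cut $f$ off outside a small collar. Since $dV_{g_+}=r^{-n-1}dr\,dV_{h_r}$, the number $(-2)^{-m}R(f)$ is the coefficient of $\log(1/\varepsilon)$ in the expansion of $\int_{r>\varepsilon}f\,dV_{g_+}$.

The region $r_u>\varepsilon$ has the form $r>\varepsilon b(x,\varepsilon)$, with $b$ smooth and positive. The integrals over the two regions therefore differ by
$$
\varepsilon^{-n}\int_M\int_1^{b(x,\varepsilon)}\tau^{-n-1}(fJ)(x,\varepsilon\tau)\,d\tau\,dV_g .
$$
This is $\varepsilon^{-n}$ times a smooth function of $\varepsilon$, so it has no logarithmic term. ∎

**Lemma 3.** *Let $u(t)$ be a smooth path and $w=w_{u(t)}$. Let $\delta w$ be the derivative of $w_u$ at $u(t)$ in any direction $\delta u$. Then*
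$$
R(\dot w\,\delta w)=\int_M\dot u\,\delta u\;v\,dV, \tag{6}
$$
$$
R(\ddot w\,\delta w)=\int_M\big(v\,\ddot u-L(d\dot u,d\dot u)\big)\,\delta u\;dV. \tag{7}
$$
*Moreover, $\delta w=1$ when $\delta u=1$.*

*Proof.* Fix a time $t_0$. Taking $g_{u(t_0)}$ as the background metric leaves $R$ unchanged, by Lemma 2, and subtracts the fixed function $w_{u(t_0)}$ from every $w_u$. So we may assume that $u=0$ and $w=0$ at $t_0$.

The right side of (5) is quadratic in $w$. Differentiating at $w=0$ gives $\partial_r\delta w=\partial_r\dot w=0$ and $\partial_r\ddot w=r\,|d_M\dot w|^2_{h_r}$. Hence
$$
\delta w=\delta u,\qquad \dot w=\dot u,\qquad
\ddot w=\ddot u+\int_0^r\tau\,|d\dot u|^2_{h_\tau}\,d\tau .
$$
Insert these into the definition of $R$ and use (2). ∎

By (6), the map $u\mapsto w_u$ pulls the constant bilinear form $(f_1,f_2)\mapsto R(f_1f_2)$ back to the Gursky–Streets metric. This form is degenerate and indefinite on $\mathcal W$, but we use only its bilinearity and symmetry.

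**Proof of Theorem 1.** By Lemma 2, the number $\kappa=R(1)=\int_Mv\,dV$ does not depend on $u$. Define
$$
F(u)=-R(w_u)-\frac\kappa n\log V,\qquad V=\int_Me^{-nu}\,dV_g .
$$
Taking $\delta u=1$ in (6) gives $R(\dot w)=\int\dot u\,v\,dV$. Also $\dot V=-n\int\dot u\,dV$ and $\bar v=\kappa/V$. This proves (3), and hence part 1.

Since $R$ is linear, along any path we have
$$
\frac{d^2}{dt^2}F=-R(\ddot w)+\bar v\int_M\Big(\ddot u-n\big(\dot u-\overline{\dot u}\big)^2\Big)\,dV. \tag{8}
$$
By (6), the energy of a path is $\frac12\int R(\dot w^2)\,dt$. Its first variation with fixed endpoints is $-\int R(\ddot w\,\delta w)\,dt$. By (7), the path is therefore a geodesic exactly when
$$
\ddot u=v^{-1}L(d\dot u,d\dot u),
$$
that is, when $R(\ddot w\,\delta w)=0$ for every $\delta u$. This is the geodesic equation of [GS].

Taking $\delta u=1$ gives $R(\ddot w)=0$ along a geodesic, and (8) becomes $\frac{d^2}{dt^2}F=\bar v\,D_u(\dot u)$. Since $\bar v>0$ on $\mathcal C^+$, part 2 follows. ∎

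*Example.* For $n=2$ we have $J=1-\frac12Kr^2+\cdots$ and $w_u=u+\frac14|du|_g^2\,r^2+\cdots$. So $-R(w_u)=\int_M(\frac12|du|_g^2-Ku)\,dV_g$, the Liouville action.

## 3. Graham's formula and the gradient flow

**Corollary 4** ([G2, Theorem 1.5] for $k=n/2$). *Formula (4) holds.*

*Proof.* Apply (6) and (7) with $\delta u=1$ along straight lines. The function $u\mapsto R(w_u)$ has first derivative $\psi\mapsto\int\psi\,v\,dV$. By polarization, its second derivative is $(\phi,\psi)\mapsto-\int L(d\phi,d\psi)\,dV$. Thus
$$
\frac d{dt}\int_M\psi\,v\,dV=-\int_ML(d\dot u,d\psi)\,dV
$$
for every fixed $\psi$. Since $\partial_t\,dV=-n\dot u\,dV$, this is (4). ∎

By (3), the negative gradient flow of $F$ is $\partial_tu=1-\bar v/v$.

**Theorem 5** ([GS, Theorem 1.4 and Proposition 5.5]). *Along smooth solutions of this flow in $\mathcal C^+_{(A)}$, the functional $F$ is convex in $t$, the entropy $\int v\log v\,dV$ is nonincreasing, and the length of a path of solutions is nonincreasing.*

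*Proof.* Let $u(s,t)$ be a family of solutions, and put $\eta=u_{ss}-v^{-1}L(du_s,du_s)$. Equations (7) and (8) give
$$
\partial_s^2F=\bar v\,D_u(u_s)+dF(\eta).
$$
Since $\langle u_t,\cdot\rangle=-dF$, Lemma 3 gives
$$
\tfrac12\,\partial_t\langle u_s,u_s\rangle
=\partial_sR(w_sw_t)-R(w_{ss}w_t)
=-\partial_s^2F+dF(\eta)
=-\bar v\,D_u(u_s)\le0 .
$$
This proves the statement about lengths. Applied to the family $u(s+t)$, it shows that $\frac d{dt}F=-\langle u_t,u_t\rangle$ is nondecreasing.

Finally, $\int u_t\,v\,dV=0$, so (4) gives
$$
\frac d{dt}\int_Mv\log v\,dV=-\int_ML(d\log v,du_t)\,dV=-\bar v\int_Mv^{-3}L(dv,dv)\,dV\le0. \qquad∎
$$

## 4. The sphere

Let $a_1,\dots,a_n$ be the eigenvalues of the Schouten tensor $A$, and $\sigma_k$ their elementary symmetric functions. Write $g\in\Gamma_m^+$ if $\sigma_1,\dots,\sigma_m>0$ everywhere. For $m=1$ this is to mean $K>0$.

**Theorem 6** ([GS, Theorem 1.2], with the equality cases). *Let $g\in\Gamma_m^+$ be conformal to the round metric $g_0$ on $S^{2m}$.*

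1. *We have $g\in\mathcal C^+_{(A)}$. Hence $F$ is geodesically convex on $\Gamma_m^+$.*
2. *$D(\phi)=0$ if and only if $\phi-\bar\phi=\Delta f$ for some $f$ whose Hessian is pure trace. For round $g$, this means that $\phi-\bar\phi$ is a first spherical harmonic.*
3. *$g$ is critical for $F$ if and only if $g=c\,\Phi^*g_0$, with $c>0$ constant and $\Phi$ conformal.*

In [GS], part 1 is deduced from Andrews' inequality and from a matrix inequality that Petrov proved by a case analysis of polynomial roots. Part 3 is quoted there from Viaclovsky [V].

Below, the matrix inequality comes directly from Newton's inequalities. Step 2 is Andrews' Bochner argument (see [CLN, p. 517]), written as a sum of nonnegative terms. Part 3 then follows from the equality case.

*Proof.* **Step 1.** We show that $v>0$, $L>0$, and
$$
S:=vL^{-1}\le\frac{\operatorname{Ric}}{n-1}. \tag{9}
$$
If $m=1$, then $v=K$ and $L=g^{-1}$, and (9) is an equality.

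Let $m\ge2$ and $\rho=-r^2/2$. For conformally flat $g$ one may take $h_r=g\big((1+\rho A)^2\cdot,\cdot\big)$ [G2, §2]. Then $J=\prod_j(1+\rho a_j)$, and $-\int_0^r\tau h_\tau^{-1}d\tau$ has eigenvalues $\rho/(1+\rho a_i)$.

Fix $i$, and let $s_k$ be the elementary symmetric functions of the $a_j$ with $j\ne i$. By (2), $v=\sigma_m$ and the $i$-th eigenvalue of $L$ is $s_{m-1}$.

Put $p_k=s_k/\binom{n-1}k$. Newton's inequalities, valid for all real arguments, state that $p_{k-1}p_{k+1}\le p_k^2$. They imply $s_{k-1}s_{k+1}\le s_k^2$. Since $\sigma_k=s_k+a_is_{k-1}$,
$$
s_k\sigma_k-s_{k-1}\sigma_{k+1}=s_k^2-s_{k-1}s_{k+1}\ge0 .
$$
By induction from $s_0=1$, we get the standard fact that $s_0,\dots,s_{m-1}>0$. So $L>0$, and Newton's inequalities give $p_m/p_{m-1}\le\dots\le p_1/p_0=p_1$.

Now $\binom{n-1}m=\binom{n-1}{m-1}$ and $\operatorname{Ric}=(n-2)A+\sigma_1g$. Therefore
$$
\frac{\sigma_m}{s_{m-1}}=a_i+\frac{p_m}{p_{m-1}}\le a_i+p_1=\frac{\operatorname{Ric}_{ii}}{n-1}.
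$$
This is (9). Equality holds in the $i$-th direction if the $a_j$ with $j\neq i$ all coincide.

**Step 2.** Assume $\bar\phi=0$, solve $\Delta f=\phi$, and put $Z=\nabla f$. Then $\int g(\nabla\phi,Z)=-\int\phi^2$, and Bochner's formula gives
$$
\int_M\Big(\big|\nabla^2f-\tfrac\phi ng\big|^2+\operatorname{Ric}(Z,Z)\Big)=\frac{n-1}n\int_M\phi^2 .
$$
Expanding the first square below, these two identities yield
$$
D(\phi)=\int_M\big|S^{-1/2}(\nabla\phi+nSZ)\big|^2
+n^2\int_M\Big(\frac{\operatorname{Ric}}{n-1}-S\Big)(Z,Z)
+\frac{n^2}{n-1}\int_M\big|\nabla^2f-\tfrac\phi ng\big|^2. \tag{10}
$$
With (9) and Theorem 1, this proves part 1.

**Step 3.** If $D(\phi)=0$, then (10) gives
$$
\nabla Z=\tfrac\phi n\,\mathrm{Id},\qquad \nabla\phi=-nSZ. \tag{11}
$$
Conversely, assume only the first equation. Differentiating it gives
$$
\operatorname{Rm}(X,Y)Z=\tfrac1n\big(d\phi(X)\,Y-d\phi(Y)\,X\big).
$$
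Taking the trace gives $\operatorname{Ric}(Z)=-\frac{n-1}n\nabla\phi$, and pairing with $Z$ gives $d\phi\wedge df=0$. So wherever $Z\ne0$, it is a Ricci eigenvector, say in the $i$-th direction.

The same formula shows that all planes containing $Z$ have the same sectional curvature. For $m\geq 2$, conformal flatness makes the curvatures of the coordinate planes equal to $a_i+a_j$. Hence the $a_j$ with $j\ne i$ coincide.

By Step 1, $SZ=\operatorname{Ric}(Z)/(n-1)=-\nabla\phi/n$ everywhere. All three terms in (10) vanish, so $D(\phi)=0$.

On the unit sphere $S=\mathrm{Id}$, so (11) gives $\Delta\phi=-n\phi$. Conversely, first harmonics have pure-trace Hessian. This proves part 2.

**Step 4.** Round metrics have constant $v$. Conversely, suppose that $v$ is constant. If $m=1$, then $g$ has constant curvature. Let $m\ge2$.

For a conformal vector field $X$, put $\phi=\operatorname{div}_gX$. The flow of $X$ preserves the constant $v$, so (4) gives $nv\phi+\operatorname{div}(L\,d\phi)=0$. Multiplying by $\phi/v$ and integrating gives $D(\phi)=0$.

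The conformal fields of $S^n$ form a space of dimension $(n+1)(n+2)/2$. Those with $\phi=0$ are Killing fields of $g$, and form a space of dimension at most $n(n+1)/2$. We thus obtain a space of solutions $(Z,\phi)$ of (11) of dimension at least $n+1$.

Along any curve, (11) is a linear ordinary differential equation. A solution is therefore determined by its value in $T_xS^n\oplus\mathbb R$ at any one point $x$, and by dimension every value occurs. By Step 3, every nonzero tangent vector is a Ricci eigenvector. So $g$ is Einstein and conformally flat, and hence has constant curvature.

In both cases the curvature is positive, so $g=c\,\Phi^*g_0$ for a diffeomorphism $\Phi$. This diffeomorphism is conformal because $g\in[g_0]$. ∎
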